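# A short proof of strong summability of Riesz means at the critical index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Seeger proved that generalized Riesz means of critical index converge $q$-strongly almost everywhere for $f\in H^1$ when $q<\infty$, and for $f\in L^p$, $1<p<2$, when $q<p'$. We give a short proof of these theorems and of the vector-valued weak type estimate behind them. It combines Plancherel's theorem with an estimate for one atom in $L^r$, $r<1$, by summing a double series along its diagonals. The same argument covers $p=1$ and $p>1$, on both $\mathbb R^d$ and $\mathbb T^d$. We also give a short proof that the theorems fail for $q>p'$.

## 1. Introduction

### The theorems

Let $X$ be $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and write $m(D)$ for the operator on $X$ with Fourier multiplier $m$. Let $\rho$ be continuous on $\mathbb R^d$, positive and $C^\infty$ away from $0$, with $\rho(t^b\xi)=t\rho(\xi)$ for some $b>0$ and all $t>0$. By Euler's identity $\nabla\rho\ne0$ away from $0$, so $\Sigma=\{\rho=1\}$ is a smooth compact hypersurface. No curvature or convexity is assumed. Put
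$$\lambda(p)=d\Big(\frac1p-\frac12\Big)-\frac12 .$$
For fixed $1\le p<2$, the Riesz means of critical index and their maximal strong means are
$$R_tf=(1-\rho(D/t))_+^{\lambda(p)}f,\qquad \mathcal M_qf=\sup_{T>0}\Big(\frac1T\int_0^T|R_tf|^q\,dt\Big)^{1/q}.$$
Here $v_+^\lambda=0$ for $v\le0$.

An *atom* is a function $a$ supported in a cube $Q\subset X$, with $|a|\le|Q|^{-1}$ and $\int a=0$. On $\mathbb T^d$, cubes have side at most $1$, and the constant $1$ also counts as an atom. The space $H^1(X)$ consists of the sums $\sum c_ia_i$ of multiples of atoms, normed by $\inf\sum|c_i|$. This is the usual Hardy space $H^1(\mathbb R^d)$ or $h^1(\mathbb T^d)$ [CW, G]. For $p>1$ we put $H^p=L^p$. As usual $p'=p/(p-1)$, and $1'=\infty$.

**Theorem 1** ([KS, Theorems 1.1, 1.2, 2.1, 2.2]). *Let $1\le p<2$.*

(i) *If $0<q<p'$, then $\|\mathcal M_qf\|_{L^{p,\infty}(X)}\lesssim\|f\|_{H^p(X)}$.*

(ii) *If $0<q<p'$ and $f\in H^p(X)$, then for almost every $x$,*
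$$\lim_{T\to\infty}\frac1T\int_0^T|R_tf(x)-f(x)|^q\,dt=0 .$$

(iii) *If $p>1$ and $p'<q<\infty$, both conclusions fail for some $f\in L^p(\mathbb T^d)$.*

The positive statements follow from a stronger estimate. For $j\ge1$, let $\varphi_j$ be smooth functions supported in $[1-2^{-j},1-2^{-j-2}]$ with $|\varphi_j^{(n)}|\le C_n2^{jn}$ for all $n\ge0$. Set
$$T_jf(x,t)=\varphi_j(\rho(D/t))f(x),\qquad Sf=\sum_{j\ge1}2^{-j\lambda(p)}T_jf .$$
For a function $F$ of $t>0$, write
$$[F]_q=\Big(\sum_{k\in\mathbb Z}\|F(2^k\,\cdot)\|_{L^q[1,2]}^2\Big)^{1/2}.$$
This increases with $q$ and is a norm for $q\ge1$. If $F$ depends on $(x,t)$, then $[F]_q$ is a function of $x$.

**Theorem 2** ([KS, Theorem 2.3] for $X=\mathbb R^d$). *If $1\le p<2$ and $0<q<p'$, then*
$$\big\|[Sf]_q\big\|_{L^{p,\infty}(X)}\lesssim\|f\|_{H^p(X)} .$$

In [KS] the right side is written as the $L^p$ norm of Peetre's square function, which is an equivalent norm on $H^p$ [P]. The Littlewood–Paley cutoffs inserted there on the left equal $1$ on the supports of the multipliers. So the two statements are the same.

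### Previous work

Strong summability of one-dimensional Fourier series of integrable functions is due to Marcinkiewicz and Zygmund. In higher dimensions, the case $q=2$ above the critical index goes back to Stein [St1]. Theorems 1 and 2 are due to Kim and Seeger [KS], who thereby answered a question of S. Lu for $h^1$. They note that for $p=1$ and $q\le2$, under finite type assumptions on $\Sigma$, the result can be extracted from [Se1].

The proof in [KS] is the only one I know of the full theorems. It starts from an atomic decomposition built on the square function, followed by a second Calderón–Zygmund decomposition with an exceptional set. The bad part is split into several cases according to the relative sizes of the scales. These are treated by a Christ–Sogge $T^*T$ argument and repeated complex interpolation. A separate transference argument gives the periodic results.

### What is new

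Only the proof is new, and it needs none of the steps just listed. We use two elementary estimates, one in $L^2$ and one in $L^r$ with $r<1$. For both exponents $\sigma\in\{r,2\}$, the operator $T_j$ costs a factor $2^{j\lambda(\sigma)}$, and the contributions of different $j$ add in $\ell^\sigma$. We split $f$ into layers $f_n$ of height $2^{nd/p}$ and sum
$$Sf=\sum_{j,n}2^{-j\lambda(p)}T_jf_n$$
along the diagonals $n-j=\text{constant}$. The two estimates give matching bounds for each diagonal. Hölder's and Chebyshev's inequalities then finish the proof.

The ingredients have precedents.

- Lemma 1 is standard.
- Lemma 2 is a square function variant of [KS, Proposition 8.3], which is used there only for a separate theorem on $H^p$, $p<1$, extending [STW]. The decomposition into caps is that of Fefferman and Córdoba [F, C].
- Lemma 3 is the martingale atomic decomposition [H], combined with shifted dyadic grids [M].
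- Inequalities for sequences with weights $2^{jd}$ appear in endpoint Bochner–Riesz theory [Se2, T, BRS]. The diagonal summation is an elementary relative of the weighted real interpolation used for radial multipliers in [LRS, K]. Its last step is Bourgain's interpolation trick [B].
- The example for (iii) is Tao's [T], as adapted in [KS]. We verify it by positivity, without stationary phase or transplantation.

All three lemmas are proved below, and no result of [KS] is used. Apart from textbook Fourier analysis, we use the dyadic and Hardy–Littlewood maximal inequalities and, only for (iii), Stein's maximal principle. Implicit constants may depend on $d$, $\rho$, the exponents and the $C_n$.

## 2. Three lemmas

**Lemma 1.** *For $g\in L^2(X)$ and finitely many $g_j\in L^2(X)$,*
$$\Big\|\Big[\sum_jT_jg_j\Big]_2\Big\|_2^2\lesssim\sum_j2^{-j}\|g_j\|_2^2, \tag{1}$$
$$\big\|[T_jg]_\infty\big\|_2\lesssim\|g\|_2 . \tag{2}$$

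*Proof.* We have $[F]_2^2\le2\int_0^\infty|F|^2\,dt/t$. For each $(\xi,t)$, at most two of the numbers $\varphi_j(\rho(\xi/t))=\varphi_j(t^{-1/b}\rho(\xi))$ are nonzero. For fixed $j$ and $\xi$, this number vanishes outside a set of $dt/t$-measure $O(2^{-j})$. Plancherel's theorem gives (1).

Since $|t\partial_t\varphi_j(\rho(\xi/t))|\lesssim2^j$, it also gives $\|[t\partial_tT_jg]_2\|_2\lesssim2^{j/2}\|g\|_2$. The fundamental theorem of calculus on each $[2^k,2^{k+1}]$ and the Cauchy–Schwarz inequality give
$$[F]_\infty^2\le[F]_2^2+2[F]_2\,[t\partial_tF]_2 .$$
Take $F=T_jg(x,\cdot)$ and integrate in $x$ to get (2). ∎

**Lemma 2.** *Let $\frac d{d+1}<r<1$. If $a$ is supported in a cube $Q\subset X$, with $|a|\le1$ and $\int a=0$, then*
$$\int_X[T_ja]_\infty^r\lesssim2^{jr\lambda(r)}|Q| .$$

*Proof.* Since $r<1$, the expression $[\,\cdot\,]_\infty^r$ is subadditive. On $\mathbb T^d$, the function $a$ is the periodization of a function $\tilde a$ of the same kind on $\mathbb R^d$, and $T_ja$ is the periodization of $T_j\tilde a$. By subadditivity it suffices to treat $X=\mathbb R^d$.

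After a translation and a dilation by a power of $2$, we may assume that $Q$ lies in the unit ball and $|Q|\approx1$. By Hölder's inequality and (2), the region $|x|\le2\sqrt d$ contributes $O(1)$. This is acceptable because $\lambda(r)>0$.

*Caps.* Put $\delta=2^{-j}$. Choose $\chi\in C_c^\infty$ with $\sum_{\nu\in\mathbb Z^d}\chi(\cdot-\nu)=1$, and split $\varphi_j\circ\rho$ into the pieces
$$m(\xi)=\varphi_j(\rho(\xi))\,\chi(\delta^{-1/2}\xi-\nu).$$
Since $\Sigma$ is a compact hypersurface, $O(\delta^{-(d-1)/2})$ of these are nonzero. Fix one, and a point $\xi_0$ in its support. Rotate coordinates so that $\nabla\rho(\xi_0)$ points along the first axis. Let
$$A=\operatorname{diag}(\delta_1,\dots,\delta_d)=\operatorname{diag}(\delta,\delta^{1/2},\dots,\delta^{1/2}),\qquad \Delta=\det A=\delta^{(d+1)/2}.$$

The function $\eta\mapsto m(\xi_0+A\eta)$ has uniformly bounded support and derivatives. To see this, smooth $\rho$ near $0$ without changing $m$, and put $P(\eta)=\delta^{-1}(\rho(\xi_0+A\eta)-\rho(\xi_0))$. On the support we have $|A\eta|\lesssim\delta^{1/2}$ and $|P|\le1$. Taylor's formula gives $P(\eta)=|\nabla\rho(\xi_0)|\eta_1+O(1)$ there, so $|\eta|\lesssim1$. Moreover $\nabla P(0)=O(1)$, and the higher derivatives of $P$ are $O(\delta^{-1}\|A\|^2)=O(1)$. The chain rule now bounds the derivatives of $m(\xi_0+A\eta)$.

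The same holds for each $\xi_im(\xi)$. Let $K_t$ be the kernel of $m(D/t)$, and put $\omega_s(y)=s(1+s|y|)^{-2}$ for $y\in\mathbb R$. Integration by parts gives
$$|K_t(x)|+2^{-k}|\nabla K_t(x)|\lesssim\prod_{i=1}^d\omega_{2^k\delta_i}(x_i),\qquad 2^k\le t\le2^{k+1}. \tag{3}$$
Since $r>1/2$, we have $\int\omega_s^r=Cs^{r-1}$. Let $B_k=\sup_{2^k\le t\le2^{k+1}}|K_t*a|$.

*The terms $k\le0$.* From $\int a=0$ and (3) we get $B_k(x)\lesssim2^k\prod_i\omega_{2^k\delta_i}(x_i)$. Hence
$$\int B_k^r\lesssim2^{k((d+1)r-d)}\Delta^{r-1}. \tag{4}$$

*The terms $k>0$.* By (3), $B_k(x)\lesssim\prod_iv_i(x_i)$, where $v_i=\omega_{2^k\delta_i}*\mathbf 1_{[-1,1]}$. We have $v_i\le2$ everywhere, and $v_i(y)\lesssim\omega_{2^k\delta_i}(y)$ for $|y|>2$. Therefore
$$\int_{|y|>2}v_i^r\lesssim(2^k\delta_i)^{r-1},\qquad\int_{\mathbb R}v_i^r\lesssim\delta_i^{r-1}.$$
If $|x|>2\sqrt d$, then $|x_i|>2$ for some $i$. Hence
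$$\int_{|x|>2\sqrt d}B_k^r\lesssim2^{k(r-1)}\Delta^{r-1}. \tag{5}$$

The bounds (4) and (5) are summable in $k$ because $\frac d{d+1}<r<1$. Use $(\sum_kB_k^2)^{r/2}\le\sum_kB_k^r$ and sum over the caps:
$$\int_{|x|>2\sqrt d}[T_ja]_\infty^r\lesssim\delta^{-(d-1)/2}\Delta^{r-1}=2^{jr\lambda(r)}.\qquad∎$$

**Lemma 3.** *Let $1\le p<2$ and $h>1$. Let $f\in H^p(X)$, with $\int f=0$ if $X=\mathbb T^d$. Then $f$ is a sum of at most $2^d$ series $\sum_{n\in\mathbb Z}f_n$, each convergent in $L^p$ and with the following properties. The function $f_n$ vanishes outside a union $\Omega_n$ of disjoint cubes, it has mean zero on each of these cubes, and*
$$|f_n|\le2h^{n+1},\qquad\sum_nh^{np}|\Omega_n|\lesssim_h\|f\|_{H^p}^p .$$

*Proof.* For $\epsilon\in\{0,\frac13\}^d$, consider the dyadic grid of cubes $2^{-k}([0,1)^d+\nu+(-1)^k\epsilon)$, with $k\in\mathbb Z$ and $\nu\in\mathbb Z^d$. On $\mathbb T^d$ take only $k\ge0$. For a given grid, let $\langle f\rangle_Q$ be the mean of $f$ on $Q$, and put $f^*(x)=\sup_{Q\ni x}|\langle f\rangle_Q|$. If $p>1$, then $\|f^*\|_p\lesssim\|f\|_p$ for any of the grids.

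For $p=1$, note that every cube $Q$ lies in a cube $Q'$ of one of the grids with $|Q'|\le6^d|Q|$. Indeed, if $Q$ has side $L$, choose $k$ with $3L<2^{-k}\le6L$. In each coordinate, the endpoints of generation $k$ for the two shifts are more than $L$ apart, so the edge of $Q$ avoids those of one shift. (On $\mathbb T^d$, take $Q'=\mathbb T^d$ if $k<0$.)

For that grid, a mean zero atom on $Q$ satisfies $a^*\le|Q|^{-1}\mathbf 1_{Q'}$, so $\|a^*\|_1\le6^d$. Sorting the atoms of $f$ by grid splits $f$ into $2^d$ mean zero functions whose respective maximal functions have $L^1$ norm $O(\|f\|_{H^1})$. In all cases it therefore suffices to fix one grid and find one series, with $\|f^*\|_p$ in place of $\|f\|_{H^p}$.

Consider the grid cubes having a child $Q'$ with $|\langle f\rangle_{Q'}|>h^n$. Their sizes are bounded since $f\in L^p$. Let $\mathcal Q_n$ be the family of maximal ones, and let $\Omega_n$ be its union. Then $|\Omega_n|\le2^d|\{f^*>h^n\}|$, so $\sum_nh^{np}|\Omega_n|\lesssim\|f^*\|_p^p$.

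Let $g_n=f$ outside $\Omega_n$, and $g_n=\langle f\rangle_Q$ on each $Q\in\mathcal Q_n$. Then $|g_n|\le h^n$ almost everywhere. Outside $\Omega_n$ this follows by Lebesgue differentiation. On $Q\in\mathcal Q_n$ it follows from maximality, or from $\int f=0$ if $Q=\mathbb T^d$.

Put $f_n=g_{n+1}-g_n$. Each cube of $\mathcal Q_{n+1}$ lies in a cube of $\mathcal Q_n$. So $f_n$ vanishes outside $\Omega_n$ and has mean zero on each $Q\in\mathcal Q_n$. Finally, almost everywhere, $|g_n|\le f^*$, $g_n\to0$ as $n\to-\infty$, and $g_n\to f$ as $n\to\infty$. By dominated convergence, $\sum_nf_n=f$ in $L^p$. ∎

## 3. Proof of Theorem 2

**Reductions.** We may assume that $2\le q<p'$. On $\mathbb T^d$ we may assume $\int f=0$, since $S$ annihilates constants. Apply Lemma 3 with
$$h=2^{d/p}.$$
After normalizing, it suffices to treat one series $f=\sum_nf_n$ with
$$|f_n|\lesssim h^n,\qquad\sum_nh^{np}|\Omega_n|\lesssim1 .$$

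For fixed $t$ we have $\sum_j2^{-j\lambda(p)}\|T_jg(\cdot,t)\|_\infty\le C_t\|g\|_p$. On $\mathbb T^d$ this sum is finite. On $\mathbb R^d$ the bound follows from the Hausdorff–Young inequality, since $\|\varphi_j\circ\rho\|_p\lesssim2^{-j/p}$ and $\lambda(p)>-1/p$. By Fatou's lemma we may therefore assume that only finitely many $f_n$ are nonzero. We can then rearrange the double series along diagonals:
$$Sf=\sum_{i\in\mathbb Z}G_i,\qquad G_i=\sum_{j\ge1}2^{-j\lambda(p)}T_jf_{i+j}.$$

**One diagonal.** For every $\sigma>0$ we have $2^{\sigma(\lambda(\sigma)-\lambda(p))}=h^{p-\sigma}$. Hence
$$\sum_j2^{j\sigma(\lambda(\sigma)-\lambda(p))}\,h^{(i+j)\sigma}|\Omega_{i+j}|=h^{i(\sigma-p)}\sum_jh^{(i+j)p}|\Omega_{i+j}|\lesssim h^{i(\sigma-p)}. \tag{6}$$

Let $\frac d{d+1}<r<1$. Lemma 2, applied on each cube of $\Omega_n$, gives
$$\int[T_jf_n]_\infty^r\lesssim2^{jr\lambda(r)}h^{nr}|\Omega_n|.$$
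So $\int[G_i]_\infty^r$ is bounded by a constant times the left side of (6) with $\sigma=r$. Since $2\lambda(2)=-1$, inequality (1) bounds $\int[G_i]_2^2$ by the same expression with $\sigma=2$. Thus
$$\big\|[G_i]_\infty\big\|_r\lesssim h^{i(1-p/r)},\qquad\big\|[G_i]_2\big\|_2\lesssim h^{i(1-p/2)}. \tag{7}$$

Put $\theta=2/q$, and define $s$ by
$$\frac1s=\frac\theta2+\frac{1-\theta}r .$$
As $r\to1$, we have $1/s\to1-1/q$, which is less than $1/p$ because $q<p'$. Fix $r$ so close to $1$ that $s>p$. Hölder's inequality in $t$ and $k$ gives $[F]_q\le[F]_2^\theta[F]_\infty^{1-\theta}$. Hölder's inequality in $x$ and (7) then give
$$\big\|[G_i]_q\big\|_s\lesssim h^{i(1-p/s)}. \tag{8}$$

**Summing the diagonals.** Let $\alpha>0$. For $h^i\le\alpha$ use (8), and for $h^i>\alpha$ use the first bound in (7). By Chebyshev's inequality,
$$\begin{aligned}
\big|\{[Sf]_q>2\alpha\}\big|
&\le\alpha^{-s}\Big(\sum_{h^i\le\alpha}\big\|[G_i]_q\big\|_s\Big)^s+\alpha^{-r}\sum_{h^i>\alpha}\big\|[G_i]_\infty\big\|_r^r\\
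&\lesssim\alpha^{-s}\Big(\sum_{h^i\le\alpha}h^{i(1-p/s)}\Big)^s+\alpha^{-r}\sum_{h^i>\alpha}h^{i(r-p)}\ \lesssim\ \alpha^{-p},
\end{aligned}$$
since $r<1\le p<s$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1 (i) and (ii)

We may assume $q\ge1$. Write $\lambda=\lambda(p)$. Choose a smooth $\beta$ supported in $[\frac14,1]$ with $\sum_{j\in\mathbb Z}\beta(2^jv)=1$ for $v>0$. Take $\varphi_j(v)=\beta(2^j(1-v))\,(2^j(1-v))_+^\lambda$. Then
$$R_tf=u(\rho(D/t))f+Sf(\cdot,t),$$
where $u$ is smooth on $[0,\infty)$, vanishes on $[\frac34,\infty)$, and satisfies $u(0)=1$.

For the first term, let $\chi\in C_c^\infty$ equal $1$ on $\{\rho\le1\}$. Then $u\circ\rho=\chi+\sum_{i\ge0}2^{-i/b}\mu_i(2^i\,\cdot)$, where
$$\mu_i(\xi)=2^{i/b}\big(u(2^{-i/b}\rho(\xi))-1\big)\big(\chi(\xi)-\chi(2\xi)\big).$$
The $\mu_i$ are supported in a fixed annulus and have uniformly bounded derivatives of each order. Hence $\sup_t|u(\rho(D/t))f|\lesssim M_{HL}f$, where $M_{HL}$ is the Hardy–Littlewood maximal operator.

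For the second term, note that
$$\frac1T\int_0^T|F|^q\,dt\le\frac1T\sum_{2^k\le T}2^k[F]_q^q\le2[F]_q^q .$$
Thus $\mathcal M_qf\lesssim M_{HL}f+[Sf]_q$, and (i) follows from Theorem 2.

Functions $g$ with bounded, compactly supported Fourier transform are dense in $H^p(X)$. For such $g$ we have $R_tg\to g$ uniformly as $t\to\infty$. Also $\mathcal M_qg<\infty$ almost everywhere by (i), so (ii) holds for $g$. Consequently, almost everywhere,
$$\limsup_{T\to\infty}\Big(\frac1T\int_0^T|R_tf-f|^q\,dt\Big)^{1/q}\le\mathcal M_q(f-g)+|f-g| .$$
Let $g\to f$ in $H^p$ and apply (i). This proves (ii). ∎

## 5. Proof of Theorem 1 (iii)

This section is independent of Sections 2–4. Let $X=\mathbb T^d$, $1<p<2$, $p'<q<\infty$, and $\lambda=\lambda(p)>-\frac12$. We first show that $\mathcal M_q$ is not of weak type $(p,p)$.

Choose nonnegative $\psi\in C_c^\infty(\mathbb R)$ and $\phi\in C_c^\infty(\mathbb R^d)$, each equal to $1$ on the ball of radius $C_0$ about the origin. The large constant $C_0$ depends only on $d$ and $\rho$. For large $N$, put
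$$U_t=\psi\big(N^2(\rho(D/t)-1)\big).$$

**Step 1: $\mathcal M_q$ controls $U_t$.** There is a function $g$, vanishing for large positive $v$, such that
$$\psi(y)=\int g(v)(v-y)_+^\lambda\,dv,\qquad|g(v)|\lesssim(1+|v|)^{-\lambda-2}.$$
Indeed, fix an integer $m>\lambda+1$ and let $g(v)$ be a suitable multiple of $\int\psi^{(m)}(w)(w-v)_+^{m-\lambda-2}\,dw$. The identity follows from the beta integral and Taylor's formula. The decay follows from $m$ integrations by parts.

Substituting $v=N^2(\sigma-1)$ gives
$$U_t=N^{2\lambda}\int_0^\infty N^2g(N^2(\sigma-1))\,\sigma^\lambda\,R_{\sigma^bt}\,d\sigma .$$
Splitting at $\sigma=\frac12$ shows that $\int_0^\infty N^2|g(N^2(\sigma-1))|\sigma^\lambda\,d\sigma\lesssim1$. By Minkowski's inequality, for every $T>0$,
$$\Big(\frac1T\int_0^T|U_tf|^q\,dt\Big)^{1/q}\lesssim N^{2\lambda}\mathcal M_qf . \tag{9}$$

**Step 2: the example.** Write $\ell=(\ell_1,\ell')\in\mathbb Z^d$, and define $f$ by
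$$\widehat f(\ell)=\phi\Big(\frac{\ell_1-N^2}N,\frac{\ell'}{N^2}\Big).$$
Poisson summation gives $\|f\|_1\lesssim1$, and clearly $\|f\|_\infty\lesssim N^{2d-1}$. Hence
$$\|f\|_p\lesssim N^{(2d-1)/p'}. \tag{10}$$

Let $E=\{x:0<x_1<c,\ |x'|<cx_1\}$, with $c$ small. Fix $x\in E$, and let $\xi$ maximize $x\cdot\xi$ on $\Sigma$. Then $x$ is parallel to $\nabla\rho(\xi)$. Also $x\cdot\xi\gtrsim|x|$, so $\xi_1\approx1$, uniformly for small $c$. The interval $J=\{t:|t\xi_1-N^2|\le N\}$ therefore has length $\approx N$, and $t\approx N^2$ on $J$.

For $t\in J$, consider
$$Z(t)=\sum_{\ell\in\mathbb Z^d}c_\ell\,e^{2\pi ix\cdot(\ell-t\xi)},\qquad c_\ell=\phi\Big(\frac{\ell-t\xi}N\Big)\,\psi\big(N^2(\rho(\ell/t)-1)\big)\,\widehat f(\ell)\ \ge0 .$$
Put $W(y)=N^d|\check\phi(Ny)|$. With convolution taken on $\mathbb R^d$,
$$|Z(t)|=\big|\phi\big((D-t\xi)/N\big)U_tf(x)\big|\le(W*|U_tf|)(x). \tag{11}$$

For $|\ell-t\xi|\lesssim N$, Taylor's formula gives
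$$N^2(\rho(\ell/t)-1)=\frac{N^2}t\,\nabla\rho(\xi)\cdot(\ell-t\xi)+O\big(N^{-2}|\ell-t\xi|^2\big).$$
This has two consequences.

- If $C_0$ is large, then $c_\ell=1$ whenever $|\ell-t\xi|\le N$ and $\ell$ is within distance $\sqrt d$ of the hyperplane $t\xi+x^\perp$. There are $\gtrsim N^{d-1}$ such $\ell$, because the unit cubes centred at them cover a disc of radius $N/2$ in that hyperplane.
- If $c_\ell\ne0$, then $|x\cdot(\ell-t\xi)|\lesssim|x|$. Having fixed $\phi$ and $\psi$, choose $c$ so small that $|x\cdot(\ell-t\xi)|\le\frac16$ for these $\ell$.

It follows that $\operatorname{Re}Z(t)\ge\frac12\sum_\ell c_\ell\gtrsim N^{d-1}$ on $J$. Choose $T\approx N^2$ with $J\subset[0,T]$. By (11), Minkowski's inequality and (9),
$$N^{d-1-1/q}\lesssim N^{2\lambda}\,(W*\mathcal M_qf)(x),\qquad x\in E .$$
Integrate over $E$. Since $\|W\|_1\lesssim1$ and $d-1-2\lambda=2d/p'$, we obtain, using (10),
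$$\|\mathcal M_qf\|_{L^{p,\infty}(\mathbb T^d)}\gtrsim\|\mathcal M_qf\|_{L^1(\mathbb T^d)}\gtrsim N^{2d/p'-1/q}\gtrsim N^{1/p'-1/q}\|f\|_p .$$
Letting $N\to\infty$ shows that $\mathcal M_q$ is not of weak type $(p,p)$.

**Step 3: a single function.** We use Stein's maximal principle [St2]: if $1\le p\le2$, the $L_m$ are bounded linear operators on $L^p(\mathbb T^d)$ commuting with translations, and $\sup_m|L_mf|<\infty$ almost everywhere for every $f\in L^p$, then $f\mapsto\sup_m|L_mf|$ is of weak type $(p,p)$.

By duality, $\mathcal M_qf$ is the supremum of the countably many quantities $|\int_0^1\gamma(t)R_{Tt}f\,dt|$, where $T>0$ is rational and $\gamma$ is a step function with rational data and $\|\gamma\|_{q'}\le1$. Each integral is a finite rank multiplier operator. By Step 2 and Stein's principle, there is an $f\in L^p(\mathbb T^d)$ with $\mathcal M_qf=\infty$ on a set of positive measure. So (i) fails for this $f$.

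For small $t$ we have $R_tf=\widehat f(0)$. Hence convergence as in (ii) at a point $x$ would force $\mathcal M_qf(x)<\infty$. So (ii) fails for the same $f$. ∎
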